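\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dec}[1]{\overset{#1}{\rightsquigarrow}}

\begin{document}

\title{Taut foliations from crossing disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a non-nugatory crossing circle for a knot $\kappa$ in $S^3$. We show that the knots obtained by twisting $\kappa$ along $\beta$ are persistently foliar, except possibly for three consecutive values of the twisting parameter. In particular, all their non-trivial surgeries admit co-oriented taut foliations. We also show that the double-diamond theorem of Delman and Roberts holds without its hypothesis on sink disks. Both results are proved by shearing a foliation along a single rectangle. As applications, every band sum along a non-trivial band is persistently foliar, and so is every knot whose genus is lowered by a generalized crossing change of order at least two.
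\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture \cite{BGW,Juh} predicts that an irreducible rational homology sphere admits a co-oriented taut foliation exactly when it is not an L-space. It is known that L-spaces admit none \cite{OS,Bow,KR1}. We study the converse for surgeries on knots, and begin with the relevant terms. All 3-manifolds are oriented and all foliations are co-oriented.

\begin{definition}[\cite{DR,DRcomp}]
A slope on a torus $\partial M$ is \emph{strongly realized} if some taut foliation of $M$ meets $\partial M$ transversely in a linear foliation of that slope. A knot $\kappa\subset S^3$ is \emph{persistently foliar} if every non-meridional slope of its exterior $X_\kappa$, rational or not, is strongly realized.
\end{definition}

Every non-trivial surgery on such a knot admits a taut foliation.

\begin{con}[Delman--Roberts]\label{conj}
A knot in $S^3$ with no reducible surgery and no non-trivial L-space surgery is persistently foliar.
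\end{con}

Persistently foliar knots include the fibered knots whose monodromy is neither right- nor left-veering \cite{Rob}, connected sums of non-trivial fibered knots \cite{DRcomp}, and the $(1,1)$ knots without L-space surgeries \cite{Lyu}. Santoro \cite{San} gives a diagrammatic criterion, which constrains every twist region of a diagram; see also \cite{SZ}. For an arbitrary non-trivial knot, the rational slopes near $0$ are strongly realized \cite{LR}. Recent results on intervals of slopes may be found in \cite{Nie,MZ}.

Our starting point is the main theorem of Delman and Roberts in \cite{DR}. If the complement of a Seifert surface has a \emph{double-diamond taut} decomposition, and the associated branched surface has no sink disk away from the boundary, then all slopes but one are strongly realized. They deduce that a knot is persistently foliar if it has a minimal genus Seifert surface with a plumbed unknotted band of at least two full twists. We first remove the condition on sink disks.

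\medskip
\noindent\textbf{Theorem \ref{thm:dd}.} \emph{If $(M|_R,\partial M|_{\partial R})$ has a double-diamond taut decomposition with distinguished meridian $\nu$, then every slope other than $\nu$ is strongly realized.}
\medskip

Our main result needs no hypothesis about Seifert surfaces or their decompositions.

\begin{definition}
A \emph{crossing disk} for $\kappa\subset S^3$ is a disk meeting $\kappa$ transversely in two points of opposite sign. Its boundary $\beta$ is a \emph{crossing circle}, and is \emph{nugatory} if it bounds a disk disjoint from $\kappa$. Let $\kappa_n$ be the image of $\kappa$ after $-1/n$ surgery on $\beta$. This inserts $n$ full twists, and is called a \emph{generalized crossing change of order $|n|$}.
\end{definition}

Twisting along a nugatory circle does not change the knot. For all other crossing circles we prove:

\medskip
\noindent\textbf{Theorem \ref{thm:main}} (short form)\textbf{.} \emph{If $\beta$ is a non-nugatory crossing circle for a knot $\kappa\subset S^3$, there is an integer $n_0$ such that $\kappa_n$ is persistently foliar whenever $|n-n_0|\ge2$.}
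\medskip

Baker and Motegi \cite[Theorem 1.5]{BMtwist} showed that the L-space knots in such a family lie among three consecutive values of $n$. Thus the foliations reach the same bound. The proof often locates $n_0$, or shows that there are no exceptions.

\medskip
\noindent\textbf{Corollary \ref{cor:band}.} \emph{A band sum of two knots along a non-trivial band is persistently foliar. In particular, so is every non-trivial ribbon knot of fusion number one.}

\medskip
\noindent\textbf{Corollary \ref{cor:genus}.} \emph{If a generalized crossing change of order at least two lowers the genus of $\kappa$, then $\kappa$ is persistently foliar.}
\medskip

Such band sums were known to have no L-space surgeries \cite{BMband} and to satisfy the cabling conjecture \cite{Tay2}. The second corollary contains the plumbing result of \cite{DR} and extends it to Murasugi sums.

These statements leave little room for improvement. The twist knots include the unknot and a trefoil, so two exceptions can occur, and order one must be excluded in Corollary \ref{cor:genus}. Theorem \ref{thm:main} fails for two coherently oriented strands, by the torus knots $T(2,2n+1)$. It also fails for four strands of linking number zero, by the $(2,1)$-cables of the twist knots. We do not know whether three exceptions ever occur. Nor do we prove Conjecture \ref{conj}: every knot is $\kappa_{n_0}$ for some crossing circle.

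The proof combines several earlier ideas. Hierarchies that avoid a boundary torus are due to Gabai \cite{Gab2}, and have been applied to crossing circles in \cite{ST,Lac,Wang}, among other places. We follow the crossing disk through such a hierarchy using Scharlemann's index \cite{Sch}. Changing the boundary slope by means of product disks goes back to Roberts \cite{Rob}, and the final collar is a form of the two meridional cusps of \cite{DR,DRcomp}. The new ingredient is a pair of overlapping rectangles, which we call a \emph{lap}. A lap can be carried back up a hierarchy, and it yields foliations directly, with no appeal to Li's theorem on laminar branched surfaces \cite{Li}.

Section \ref{sec:sut} contains the background on sutured manifolds. Laps are introduced in Section \ref{sec:lap}, and are obtained from double diamonds in Section \ref{sec:dd} and from crossing disks in Section \ref{sec:cross}. The applications are in Section \ref{sec:app}.

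\section{Sutured manifolds and their foliations}\label{sec:sut}

We work with topological foliations, and call one \emph{taut} if every leaf meets a closed transversal. Such a foliation is isotopic to one with smooth leaves and continuous tangent planes, taut in any of the usual senses \cite{Cal,KR2}. A surface is \emph{transverse} to a foliation if it has a collar in which the foliation is the product of an interval with a foliation of the surface. We often use the following consequence of the Poincar\'e--Bendixson theorem.
\begin{itemize}
\item[(PB)] A foliation of a rectangle that is tangent to two opposite sides and transverse to the other two is a product.
\end{itemize}

We use the terminology of \cite{Gab1}, and write $X|_A$ for $X$ cut open along $A$. A \emph{transition arc} of a curve in the boundary of a sutured manifold $(Y,\gamma)$ is a subarc that spans an annular suture. A \emph{product disk} is a disk with two transition arcs. A \emph{product annulus} has one boundary curve in each of $R_\pm=R_\pm(\gamma)$.

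For a decomposition $(Y,\gamma)\dec S(Y',\gamma')$, put $c=\partial S\cap R(\gamma)$. As usual, no circle of $c$ bounds a disk in $R(\gamma)$ or in $S$. Each component of $c$ has a \emph{cusp side} in $R(\gamma)$, along which a new suture appears, and a \emph{smooth side}. The cusp side is the positive side of $S$ in $R_+$, and the negative side of $S$ in $R_-$.

\begin{definition}
A \emph{closed sink} is a component of $R(\gamma)|_c$ whose boundary consists entirely of smooth sides of circles of $c$. The surface $S$ is \emph{admissible} if it has no closed component and every closed sink has positive genus.
\end{definition}

We always assume that $R(\gamma)$ has no closed component. This passes to $R(\gamma')$ if $S$ has neither closed components nor closed sinks, and also if each component of $S$ meets both $R_+$ and $R_-$.

\begin{theorem}[Gabai {\cite[\S3]{Gab1}, \cite[\S0]{Gab2}}]\label{thm:gabai}
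Let $(Y,\gamma)\dec S(Y',\gamma')$ be a sutured manifold decomposition.
\begin{enumerate}
\item If $(Y',\gamma')$ is taut, so is $(Y,\gamma)$, unless a component of $Y$ is a solid torus without sutures.
\item If $(Y,\gamma)$ is taut and $S$ is a product disk or annulus, then $(Y',\gamma')$ is taut.
\item If $Y$ is irreducible, $\gamma=\partial Y$, and $S$ is incompressible, then $(Y',\gamma')$ is taut if and only if $S$ is Thurston norm minimizing.
\end{enumerate}
\end{theorem}

\begin{theorem}[Scharlemann {\cite[\S4]{Sch}}; see also {\cite[\S7]{Tay1}} and {\cite[\S1]{Gab2}}]\label{thm:hier}
Let $(Y_0,\gamma_0)$ be taut, with a toral suture $T$. There is a sequence of taut decompositions
$$(Y_0,\gamma_0)\dec{S_1}\cdots\dec{S_m}(Y_m,\gamma_m)$$
along surfaces disjoint from $T$, with $H_2(Y_m,\partial Y_m\setminus T)=0$. No closed component of any $S_i$ separates, and each $S_i$ is a product disk, a product annulus with essential boundary, or a conditioned surface.
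\end{theorem}

We need two properties of a conditioned surface. Its transition arcs in any one suture are coherently oriented. Also, no non-empty set of circles of $c$ is null-homologous in $R(\gamma)$, so there is no closed sink.

From here until Section \ref{sec:cross}, all sutures are annuli.

\begin{definition}
A foliation of $(Y,\gamma)$ is \emph{good} if
\begin{enumerate}
\item it is transverse to $\gamma$ and has the components of $R(\gamma)$ as co-oriented leaves,
\item each suture contains a spanning transversal, and
\item it has no \emph{trap}, that is, no compact 3-dimensional submanifold of $\operatorname{int}Y$ bounded by torus leaves that are co-oriented all inward or all outward.
\end{enumerate}
\end{definition}

By \cite[Theorem 5.1]{Gab1}, a taut $(Y,\gamma)$ has a foliation satisfying (1), with no Reeb annulus in $\gamma$, in which every leaf meets a closed transversal or a transversal with ends on $R(\gamma)$. Such a foliation is good. By (2) and (PB), any prescribed disjoint spanning arcs of $\gamma$ can be made transversals by an isotopy.

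We need an explicit form of Gabai's spiraling construction.

\begin{lemma}\label{lem:spiral}
Let $(Y,\gamma)\dec S(Y',\gamma')$ be a taut decomposition with $S$ admissible. Take a good foliation of $Y'$, and a foliation of $S\times[0,1]$ that is transverse to the fibers and tangent to $S\times\{0,1\}$. Together they extend to a good foliation of $Y$.
\end{lemma}

\begin{proof}
Glue $S\times[0,1]$ to $Y'$. The boundary of the result consists of a part along $\gamma$, a copy of $R(\gamma)|_c$ lying in leaves, and a transverse \emph{step} for each component $c_0$ of $c$. The step is a product $c_0\times J$, with $J$ an interval. It is made of $c_0\times[0,1]$ and the adjoining part of $\gamma'$, and it faces the smooth side of $c_0$.

For each component $W$ of $R(\gamma)|_c$, attach $W\times J$ along $W$ and the steps facing $W$. The foliation on these steps extends over $W\times J$, transversely to the fibers. Indeed, the only constraint is the holonomy around the circular steps. These circles are part of a free basis of $\pi_1W$ unless $W$ is a closed sink. In that case $W$ has positive genus, and every increasing homeomorphism of $J$ is a commutator, being conjugate to its square.

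Call the union of the sets $W\times J$ the \emph{first layer}. Its vertical boundary over the cusp sides forms new steps, so we may repeat the process. After infinitely many layers, add a copy of $R(\gamma)$ as limit leaves. This gives a foliation of $Y$ satisfying (1).

If a suture meets $S$ in arcs, each rectangle between consecutive arcs is foliated as a product. It contains transversals from its side on $R_-$ to its side on $R_+$, with any prescribed endpoints, and these extend along the fibers of the layers. Any other suture is a stack of annuli with spanning transversals. This gives (2).

Suppose that a torus leaf is not contained in $\operatorname{int}Y'$. Then it meets a layer, and in the last layer it meets, it covers a closed sink $W$. This is impossible, because $\pi_1W$ is non-abelian free and injects into $\pi_1Y$. So all torus leaves lie in $\operatorname{int}Y'$. Each component of $Y\setminus\operatorname{int}Y'$ meets $\partial Y$, so a trap in $Y$ would be a trap in $Y'$.
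\end{proof}

\section{Modifying foliations along walls}\label{sec:lap}

\begin{definition}
A \emph{wall} is an embedded rectangle $D=[0,1]\times[0,1]$ that is transverse to the foliation, has its horizontal segments in leaves, and meets $\gamma$ exactly in its two vertical sides. The second coordinate is its \emph{height}.

Given a co-orientation of $D$ and an increasing homeomorphism $h$ of $[0,1]$, to \emph{shear by $h$} is to replace the leaves in a thin collar of $D$ by the rectangles that interpolate linearly from height $t$ to height $h(t)$.
\end{definition}

After shearing, a leaf that reaches the negative side of $D$ at height $t$ continues on the positive side at height $h(t)$. Every leaf that meets the collar also meets $\gamma$.

\begin{definition}\label{def:lap}
A \emph{girdle} is a simple closed curve $\ell=a_-*\tau_0*a_+*\tau_1$ in $\partial Y$, where $a_\pm\subset R_\pm$ and $\tau_0,\tau_1$ are transition arcs. A \emph{lap} along $\ell$ consists of a neighborhood $\ell\times[-1,1]\subset\partial Y$ and disjoint walls $D_+,D_-$ with the following properties.
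\begin{enumerate}
\item The neighborhood meets $\gamma$ in the two rectangles $\tau_i\times[-1,1]$, whose leaves are the segments $\{p\}\times[-1,1]$.
\item $D_\pm\cap\partial Y=b_\pm\times\{\pm1\}$, where $b_\pm$ is an arc made of $a_\pm$ and a proper subarc of each $\tau_i$.
\item $b_+$ and $b_-$ overlap in a non-degenerate subarc of each $\tau_i$.
\item Let $r_i$ be the map, from an interval of heights of $D_+$ to one of $D_-$, given by the leaves over the overlap in $\tau_i$. Then $r_0(t)\ne r_1(t)$ whenever both are defined.
\end{enumerate}
\end{definition}

Thus $D_+$ hangs from $R_+$ on one side of $\ell$, the wall $D_-$ stands on $R_-$ on the other side, and the top of $D_-$ is higher than the bottom of $D_+$ at both ends. Girdles are considered up to isotopy of $(Y,\gamma)$.

\begin{theorem}\label{thm:shear}
Let $M$ be a compact 3-manifold with torus boundary, and $R\subset M$ a connected oriented surface with one boundary curve, essential in $\partial M$. Let $\ell$ be a girdle in $M|_R$ such that $a_\pm$ are the two copies of an arc $a\subset R$, and each $\tau_i$ closes up to a curve of slope $\nu$. If a good foliation of $M|_R$ has a lap along $\ell$, then every slope other than $\nu$ is strongly realized.
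\end{theorem}

\begin{proof}
Recover $M$ by inserting $R\times I$ with the product foliation, and call the resulting foliation $\F$. Let $y$ be the coordinate in $[-1,1]$. Join $D_+$ to $D_-$ across $R\times I$ by the arcs $a\times\{y\}$, with $y$ decreasing from $1$ to $-1$. This gives a single wall $D$, whose height runs from the bottom of $D_+$, through $R$, to the top of $D_-$. Co-orient $D$ by increasing $y$.

The vertical sides $e_0,e_1$ of $D$ are helices in disjoint annuli $U_0,U_1\subset\partial M$ of slope $\nu$, each winding more than once. In terms of the height on $D$, we have increasing homeomorphisms $r_i\colon[0,\epsilon_i]\to[\eta_i,1]$ with $\epsilon_i<\eta_i$. A leaf of $U_i$ that leaves $e_i$ at height $r_i(t)$, in the direction of increasing $y$, meets $e_i$ again at height $t$. By (PB), the two annuli between $U_0$ and $U_1$ are foliated by spanning arcs. The boundary orientation of a leaf crosses $D$ in opposite directions at $e_0$ and $e_1$. Hence one of these annuli joins the positive sides of $U_0$ and $U_1$, and the other joins their negative sides.

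\smallskip\noindent\emph{The shear.}
Choose $h$ so that, for each $i$, the equation $h=r_i$ has exactly two solutions $u_i<v_i$, with $h>r_i$ between them and $h<r_i$ elsewhere. To do this, pick a point of the unit square close to the corner $(0,1)$. Join $(0,0)$ to it by a graph for which both $h-r_i$ are strictly increasing, such as a linear function plus $r_0+r_1-\eta_0-\eta_1$. Join it to $(1,1)$ in the same way, with both $h^{-1}-r_i^{-1}$ strictly increasing.

Shear by $h$. The return map to $e_i$ within $U_i$ becomes $r_i^{-1}h$. Its fixed points give two closed leaves of slope $\nu$, which we also call $u_i$ and $v_i$. Oriented to cross $D$ positively, all four closed leaves run in the same direction, that of increasing height. In this direction $u_i$ repels and $v_i$ attracts. Every leaf entering the negative side of $U_i$ limits on $v_i$, and every leaf exiting the positive side comes from $u_i$.

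Thus the closed leaves on $\partial M$ occur in the cyclic order $v_0,u_0,u_1,v_1$. The leaves between $u_i$ and $v_i$ spiral from one to the other. There is a Reeb annulus between $u_0$ and $u_1$, and another between $v_1$ and $v_0$. These data determine the foliation of $\partial M$ up to isotopy.

\smallskip\noindent\emph{The collar.}
On $S^1\times S^1\times[0,1]$, with coordinates $(x,\theta,\rho)$, put $\varphi=2\rho\cos x$ and
$$\omega_s=d\varphi-(1-\varphi^2)(d\theta+s\,dx),\qquad s\in\mathbb R.$$
This form vanishes nowhere, nor does its restriction to the boundary. It is integrable, since $\omega_s/(1-\varphi^2)$ is closed on a dense open set. On $\rho=1$ it has four closed leaves, given by $\varphi=\pm1$. As $\theta$ increases, the two adjacent leaves $\varphi=1$ attract and the two leaves $\varphi=-1$ repel. This is the foliation just described.

We may therefore glue the torus $\rho=1$ to $\partial M$, matching the foliations, in an isotopy class that is independent of $s$ and takes the $\theta$-circles to slope $\nu$. We obtain a foliation $\F_s$ of $M$ that is given on the new boundary by $d\theta+s\,dx=0$. Every slope other than $\nu$ occurs for some $s$.

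\smallskip\noindent\emph{Tautness.}
Let $L$ be a closed leaf of $\F_s$, and suppose that it meets the old boundary torus. It meets that torus only in closed curves, so it crosses some $e_i$ at a height $t$ with $h(t)=r_i(t)$. Following $D$, we see that $L$ also crosses $e_{1-i}$ at height $t$, again in a closed curve. Then $r_0(t)=h(t)=r_1(t)$, contrary to Definition \ref{def:lap}(4). Every leaf that meets the collar or the sheared region meets the old boundary torus. So $L$ is a leaf of $\F$ in the interior of $M|_R$.

If $\F_s$ is not taut, there is a compact submanifold whose frontier is a non-empty union of compact leaves, all co-oriented inward \cite{Good}. These leaves meet no closed transversal, so they miss the linear boundary. The side of them that misses $\partial M$ has Euler characteristic zero, and there are no spherical leaves by Reeb stability. That side is therefore a trap in $M|_R$, a contradiction.
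\end{proof}

Next we carry laps backward through a decomposition.

\begin{definition}
Let $\D$ be a union of disjoint product disks that miss a girdle $\ell$. The pair $(\ell,\D)$ is \emph{lapped} if some good foliation is transverse to $\D$ and has a lap along $\ell$ disjoint from $\D$. If $\D$ is empty, we say that $\ell$ is lapped.
\end{definition}

\begin{lemma}\label{lem:glue}
If $\ell$ is lapped in $Y|_\D$, then $(\ell,\D)$ is lapped in $Y$.
\end{lemma}

\begin{proof}
Regard the two copies of each disk as rectangles in the sutures of $Y|_\D$. After an isotopy they miss the lap and are foliated as products. Glue them, matching leaves. The leaves involved meet $\gamma$, so no trap is created.
\end{proof}

Let $Q$ be a surface transverse to a decomposing surface $S$, and suppose that the transition arcs of $Q$, oriented from $R_-$ to $R_+$, cross $S$ only positively. We call the components of $Q|_{Q\cap S}$ the \emph{pieces} of $Q$. Each point of $\partial Q\cap\partial S$ gives the pieces one additional transition arc.

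\begin{lemma}\label{lem:lift}
Let $(Y,\gamma)\dec S(Y',\gamma')$ be a taut decomposition with $S$ admissible. Let $Q=A\sqcup\D$ be as above, where $\D$ consists of product disks and $A$ is an embedded annulus meeting $\partial Y$ in one of its boundary curves, a girdle $\ell$. Suppose that some piece of $A$ is an annulus whose boundary curve $\ell'$ on the side of $\ell$ is both a girdle and a core of $A$. Suppose also that the pieces of $\D$, and the pieces of $A$ between $\ell$ and $\ell'$, are product disks, with union $\D'$. If $(\ell',\D')$ is lapped, then so is $(\ell,\D)$.
\end{lemma}

\begin{proof}
Let $D'_\pm$ be the given walls, and $b'_\pm\subset\ell'$ the corresponding arcs. Apply Lemma \ref{lem:spiral}, choosing the fibers of the steps to contain the transition arcs of $\ell'$ and $\D'$ that lie there. In that model of $Y$, the surface $Q$ consists of its pieces, together with fibers of $S\times[0,1]$ and of the layers. So $\D$ is transverse to the foliation, and so is the part $C$ of $A$ between $\ell$ and $\ell'$. Extend $\ell'\times[-1,1]$ to a collar $C\times[-1,1]$ in which the foliation is a product, thin enough to miss $\D$ and the interiors of $D'_\pm$.

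Attach to $C$, along $\ell'$, an abstract rectangle $B$ foliated as a product, with the transition arcs of $\ell'$ as its vertical sides. By (PB), the rectangle $C\cup B$ is foliated as a product. Hence $C$ is the union of a rectangle above $B$, a rectangle below $B$, and two side rectangles, possibly of zero width. The side rectangles join the transition arcs of $\ell'$ to subarcs of those of $\ell$.

Let $C_+$ be the union of the upper rectangle with the leaves of the side rectangles that meet $b'_+$. Define $C_-$ in the same way from the lower rectangle and $b'_-$. Then
$$D_\pm=D'_\pm\cup(C_\pm\times\{\pm1\})$$
are disjoint walls that miss $\D$. They form a lap along $\ell$, with the same maps $r_0$ and $r_1$ as before.
\end{proof}

\section{Laps from double diamonds}\label{sec:dd}

We first isolate the part of the double-diamond condition that makes sense in any sutured manifold.

\begin{definition}\label{def:dd}
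A \emph{double diamond} in a decomposing surface $S$ is an arc
$$\tau_-*a_-*\tau_0*a_+*\tau_+\subset\partial S,$$
with $a_\pm\subset R_\pm$ and with $\tau_-,\tau_0,\tau_+$ distinct transition arcs, such that
\begin{enumerate}
\item $\tau_+$ and $\tau_-$ cobound a rectangle $\Pi\subset\gamma$ that misses $\tau_0$ and lies on the positive side of $S$ along $\tau_+$, and
\item the arc $\alpha$ of $\partial S\cap R_-$ that follows $\tau_+$ is not boundary parallel in $R_-$.
\end{enumerate}
Its \emph{girdle} is $a_-*\tau_0*a_+*\tau_1$, where $\tau_1$ is the diagonal of $\Pi$ from $a_+$ to $a_-$.
\end{definition}

Since $\tau_+$ and $\tau_-$ are coherently oriented, $\Pi$ lies on the negative side of $S$ along $\tau_-$. Other transition arcs of $S$ may lie in $\Pi$.

\begin{prop}\label{prop:local}
Let $(Y,\gamma)\dec S(Y',\gamma')$ be a taut decomposition. A girdle $\ell$ is lapped if it is either
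\begin{itemize}
\item[(a)] a boundary curve of a component of $S$ that is not a disk, or
\item[(b)] the girdle of a double diamond in $S$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{thm:gabai}(1), we may discard all components of $S$ but the one containing $\tau_0$. If $W$ is a closed sink, replace $S$ by $S\cup W$, pushed off $R(\gamma)$ along $W$. The new complement decomposes along product annuli into $Y'$ and $W\times I$, so it is taut. We may thus assume that $S$ is connected and has no closed sinks.

Apply Lemma \ref{lem:spiral} to any good foliation of $Y'$. In case (b), give $S\times[0,1]$ the product foliation. In case (a), foliate it so that the holonomy $f$ around $\ell$ is close to the identity and has no fixed point in $(0,1)$. This is possible because $S$ has another boundary curve or has positive genus. In both cases, label the leaves of $S\times[0,1]$ over $a_-*\tau_0*a_+$ by \emph{levels} in $[0,1]$. Through the steps over $a_\pm$, these leaves continue into the first layer.

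Push $a_\pm$ slightly to their smooth sides, and consider the fibers of the layers over the resulting arcs. Let $D_+$ be the part of the upper rectangle from level $1/4$ up to $R_+$. Let $D_-$ be the part of the lower rectangle from $R_-$ up to level $3/4$. These are disjoint walls. The wall $D_+$ is on the negative side of $S$ and $D_-$ is on the positive side; co-orient both in the same direction as $S$.

Enclose $\tau_0$ and the two nearby vertical sides of the walls in a rectangle $G_0\subset\gamma$ bounded by spanning transversals. Enclose the other two vertical sides, together with $\tau_1$ in case (a) or $\Pi$ in case (b), in a disjoint such rectangle $G_1$. Each $G_i$ is foliated as a product. For properties (1)--(3) of a lap, it therefore suffices to find in each $G_i$ an interval of leaves that runs from the positive side of $D_+$ to the negative side of $D_-$.

In $G_0$, the leaves along $\tau_0$ do this. The map $r_0$ has domain $[1/4,3/4]$ and preserves levels. In case (a), the leaves along $\tau_1$ do so in $G_1$, and $r_1$ is a restriction of $f^{\pm1}$. So (4) holds, and case (a) is proved.

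In case (b), the leaves of levels $[1/4,3/4]$ pass from $D_+$ down along $\tau_+$, and then along the bottom side $w\subset\partial R_-$ of $\Pi$. They could leave through another step before reaching $D_-$. To prevent this, attach an extra layer $R_-\times J$ below $R_-$, foliated transversely to the fibers, and extend $D_-$ through it. Let $\alpha'$ be $\alpha$ pushed to its smooth side, so that $\alpha'$ begins on $w$. Let $E$ be a wall made of fibers over $\alpha'$, reaching from level $1$ down into the interior of the extra layer. It misses $D_\pm$ and $G_0$, since $\alpha\ne a_-$, and we may take the sides of $G_1$ to miss it.

Shear along $E$ so that our leaves are sent into the extra layer. If the other end of $\alpha'$ is not on $w$, they now run beneath all the steps and reach $D_-$. Otherwise, $\alpha'$ and a subarc of $w$ form a simple closed curve, which is essential in $R_-$ by Definition \ref{def:dd}(2). The holonomy of the extra layer around this curve can be prescribed freely, as in the proof of Lemma \ref{lem:spiral}. Choose it so that our leaves pass beneath the other end of $E$. Again they reach $D_-$.

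The foliation is still good, since every altered or added leaf meets $\gamma$. The map $r_1$ sends the domain of $r_0$ into the extra layer, so (4) holds.
\end{proof}

We recall the definition from \cite{DR}. Let $M$ have torus boundary, and let $R$ be a connected norm minimizing surface with one boundary curve. In a \emph{double-diamond taut} decomposition of $M|_R$ along $S$, the decomposition is taut, no arc of $c$ is boundary parallel, and $\partial S$ contains consecutive arcs $\tau_-,a_-,\tau_0,a_+,\tau_+$ with the following properties.
\begin{itemize}
\item In $R$, the arcs $a_\pm$ cobound a rectangular sector $\Delta$ that is a source; that is, $\Delta$ lies on the cusp side of both.
\item The arc $\tau_0$ and one end of $\Delta$ form a closed curve, the \emph{distinguished meridian} $\nu$.
\item The arcs $\tau_-,\tau_0,\tau_+$ have the same sign relative to $\nu$. That is, when oriented from $R_+$ to $R_-$ and projected along $\nu$, they move in the same direction along $\partial R$.
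\end{itemize}
The last property is recorded in \cite{DR} just after the definition of $\nu$, and the construction there depends on it. We regard it as part of the definition.

\begin{theorem}\label{thm:dd}
If $(M|_R,\partial M|_{\partial R})$ has a double-diamond taut decomposition with distinguished meridian $\nu$, then every slope other than $\nu$ is strongly realized. If $M$ is the exterior of a knot in an L-space, then $\nu$ is the meridian of the knot.
\end{theorem}

\begin{proof}
Cut the suture along $\tau_0$, and orient $\partial R$ toward the positive side of $\tau_+$. Since $\Delta$ is on the cusp side of $a_+$, the top of $\tau_+$ precedes the foot of $\tau_-$. At the other end of $\Delta$ the order of $a_+$ and $a_-$ is reversed, so $\tau_0$ moves backward as it descends. By the sign condition, so does $\tau_+$. Hence the foot of $\tau_+$ strictly precedes that of $\tau_-$, and we have a double diamond in the sense of Definition \ref{def:dd}.

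Its girdle is lapped by Proposition \ref{prop:local}. After sliding $a_+$ across $\Delta$, Theorem \ref{thm:shear} applies. The last assertion holds because an L-space has no taut foliation.
\end{proof}

\section{Laps from crossing disks}\label{sec:cross}

We need one more source of taut decompositions. The norm argument below is modeled on \cite{ST}.

\begin{lemma}\label{lem:annulus}
Let $(Y,\gamma)$ be taut, with no toral sutures. If a properly embedded annulus $A$ joins a girdle $\ell$ to an essential curve in $R(\gamma)$, then $\ell$ is lapped.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:local}(a), it suffices to show that $Y|_A$ is taut for one of the two co-orientations of $A$. We may assume that $Y$ is connected. By Theorem \ref{thm:gabai}, attaching product 1-handles along $\gamma$, away from $\ell$, affects the tautness of neither $Y$ nor $Y|_A$. So we may also assume that $\gamma$ is connected and that $a_\pm$ is non-separating in $R_\pm$. Then $R_+$ and $R_-$ are connected and have the same positive genus.

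Remove a tubular neighborhood of the core of $A$, and make the new torus a suture. The result $Y^\circ$ is taut, because the core is non-trivial in $\pi_1Y$. The annulus $A$ is cut into two annuli $A_1\supset\ell$ and $A_2$. Glue $R_+$ to $R_-$, matching $a_+$ with $a_-$ so that each transition arc closes up. This gives an irreducible manifold $N$ bounded by two tori. It contains a norm minimizing surface $\hat R$, and a pair of pants $\hat P$ coming from $A_1$. They meet in one arc.

The Thurston norm $\|\hat R\|$ is odd. Each class $[\hat R]\pm[\hat P]$ has primitive boundary on both tori, so a norm minimizing representative has an even number of boundary curves and even norm. By convexity, we can orient $\hat P$ so that
$$\bigl\|[\hat R]+[\hat P]\bigr\|\ge\|\hat R\|+1.$$
The oriented sum $\Sigma$ of $\hat R$ and $\hat P$ is connected, with $-\chi(\Sigma)=\|\hat R\|+1$. So $\Sigma$ is norm minimizing and incompressible, and $N|_\Sigma$ is taut. Decomposing along the product disk over the arc $\hat R\cap\hat P$ shows that $Y^\circ|_{A_1}$ is taut.

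In this manifold, one boundary curve of $A_2$ lies in a suture. Slide it off so that $A_2$ becomes a product annulus, and decompose along $A_2$. The result is $Y|_A$, with one suture replaced by three parallel ones. A boundary parallel product annulus splits off the extra two. By Theorem \ref{thm:gabai}(2), $Y|_A$ is taut.
\end{proof}

\begin{notation}
Fix a crossing disk for $\kappa$ with non-nugatory boundary $\beta$. Let $X$ be the exterior of $\kappa\cup\beta$, and let $T=\partial N(\beta)$. Then $X$ is irreducible and $T$ is incompressible. The crossing disk meets $X$ in a pair of pants $P$; let $\lambda$ be its slope on $T$. Let $\sigma_n$ be the slope $-1/n$. For $Y\subset X$ containing $T$, write $Y(\sigma)$ for the Dehn filling of $T$ along $\sigma$. Thus $X(\sigma_n)=X_{\kappa_n}$.

The \emph{smoothing} of $\kappa$ is the two-component link obtained by cutting $\kappa$ at the crossing disk and joining the ends on each side by an arc parallel to the disk. Let $R$ be a Seifert surface for $\kappa$ of least genus among those in $X$. It is a Seifert surface for every $\kappa_n$.
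\end{notation}

\begin{theorem}\label{thm:main}
At least one of the following holds.
\begin{itemize}
\item[(I)] For every $n$, the knot $\kappa_n$ is persistently foliar and has the same genus as $R$.
\item[(II)] The smoothing of $\kappa$ is not split, and there is an integer $n_0$ such that $\kappa_n$ has the same genus as $R$ for $n\ne n_0$ and is persistently foliar for $|n-n_0|\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the hierarchy.}
The sutured manifold $Y_0=X|_R$ is taut, with $T$ as a toral suture. Take a sequence as in Theorem \ref{thm:hier}. Closed surfaces in $S^3$ separate, so the $S_i$ have no closed components. A closed sink of a product annulus has one boundary curve and is not a disk. Hence every $S_i$ is admissible, and no $R(\gamma_i)$ has a closed component.

Let $H$ be the component of $Y_m$ containing $T$. By duality $H^1(H,T)=0$, so $b_1(H)\le2$. The total genus of $\partial H$ is at most $b_1(H)$, and $H$ is irreducible. So $\partial H\setminus T$ is a single torus $T'$, and $H_1(T;\mathbb Q)\to H_1(H;\mathbb Q)$ is an isomorphism. The kernel of $H_1(\partial H;\mathbb Q)\to H_1(H;\mathbb Q)$ is Lagrangian, so the same holds for $T'$. In particular, $T'$ is incompressible. Since $H$ is taut, the sutures on $T'$ are parallel essential curves, of some slope $\delta$.

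The manifold $V_n=H(\sigma_n)$ lies in $S^3$ and is bounded by a torus, so it is a knot exterior, possibly a solid torus. Let $\lambda_n$ be its longitude. If $\delta\ne\lambda_n$, then $V_n$ is taut, and hence so is every $Y_i(\sigma_n)$ by Theorem \ref{thm:gabai}(1). As $\delta$ is non-zero in $H_1(H;\mathbb Q)$, this holds for all but at most one $n$.

\smallskip\noindent\emph{Step 2: a criterion for (I).}
Let $(Y,\gamma)$ be obtained from $Y_0$ by decompositions disjoint from $T$, with $Y(\sigma_n)$ taut for some $n$. Call a pair $(\ell,\D)$ in $Y$ \emph{sufficient} if $\ell$ is homotopic to $\lambda$ in $X$, and $\kappa_n$ is persistently foliar whenever $Y(\sigma_n)$ is taut and $(\ell,\D)$ is lapped in it. We claim that (I) holds if $Y$ has a sufficient pair and
\begin{itemize}
\item[$(*)$] $Y$ contains an annulus from $\lambda\subset T$ to a curve in $R(\gamma)$, and an annulus disjoint from $\D$ from $\ell$ to a curve in $R(\gamma)$.
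\end{itemize}
Indeed, twists along the first annulus act transitively on the slopes $\sigma_n$. So every $Y(\sigma_n)$ is taut, and then $R$ has minimal genus for every $\kappa_n$ by Theorem \ref{thm:gabai}. The second annulus ends on an essential curve, because $T$ is incompressible. By Lemmas \ref{lem:annulus} and \ref{lem:glue}, $(\ell,\D)$ is lapped in every $Y(\sigma_n)$. This proves the claim.

From now on assume that (I) fails, so that $(*)$ never holds.

\smallskip\noindent\emph{Step 3: following the crossing disk.}
We show by induction that each $Y_i$ contains a surface $Q=A\sqcup\D$, where $\D$ consists of product disks, $A$ is an annulus from $\lambda\subset T$ to a girdle $\ell$, and $(\ell,\D)$ is sufficient.

After an isotopy, $P\cap R$ consists of one arc $a$, joining the two meridians in $\partial P$, and of circles parallel to $\lambda$. The two copies of $a$ and the two meridians form a girdle $\ell$ in $Y_0$, and $(\ell,\emptyset)$ is sufficient by Theorem \ref{thm:shear}. If there were circles, the innermost and outermost annuli of $P$ would give $(*)$. So there are none, and we take $A=P|_a$.

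Suppose $Q\subset Y_i$ is given, and put $S=S_{i+1}$. Isotope $Q$ so that its transition arcs miss those of $S$, and so that each crosses each circle of $\partial S\cap\gamma_i$ at most once. Subject to this, minimize first $|\partial Q\cap\partial S|$ and then $|Q\cap S|$.

Call a disk $E$ in $S$ or in $R(\gamma_i)$ \emph{reducing} if its boundary is a circle of $Q\cap S$, or the union of an arc in $Q$ and an arc of $c$, and $E$ is otherwise disjoint from $Q$. We claim that there is no reducing disk.
\begin{itemize}
\item If $E\subset R(\gamma_i)$, an isotopy across $E$ contradicts minimality.
\item If $\partial E$ is a circle of $Q\cap S$, it bounds a disk in $Q$ because $T$ is incompressible. It can then be removed, since $Y_i$ is irreducible.
\item Otherwise $E\subset S$, and the arc $E\cap Q$ has both ends on one arc of $Q\cap R(\gamma_i)$. With a subarc of the latter it forms a loop in $Q$. If the loop bounds a disk in $Q$, the union of that disk with $E$ is parallel into $R(\gamma_i)$. An isotopy across the resulting ball reduces $|\partial Q\cap\partial S|$.
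\item If instead the loop is a core of $A$, boundary compress a parallel copy of $A$ along $E$. This gives an annulus $A_0$ from $\lambda$ to $R(\gamma_i)$, disjoint from $Q$. Joining $A$ to $A_0$ near $T$ gives the second annulus of $(*)$.
\end{itemize}
This proves the claim.

It follows that no piece of $Q$ is a disk without transition arcs. For the boundary of such a piece bounds a disk in the incompressible surface $R(\gamma_{i+1})$. Take an innermost disk in $R(\gamma_{i+1})$ bounded by a boundary curve of a piece. Either it, or an outermost subdisk cut from it by $c$, is reducing.

Define the \emph{index} of a surface to be its number of transition arcs minus twice its Euler characteristic. The index is even, and cutting along $S$ preserves its total on each component of $Q$. By the last paragraph, every piece has non-negative index. Since product disks have index $0$, the pieces of $\D$ are product disks. The annulus $A$ has index $2$. Its pieces are disks and annuli, exactly one of which, say $Z$, has index $2$.

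If $Z$ meets $T$, it is an annulus from $\lambda$ to a girdle, and all other pieces are product disks. Lemma \ref{lem:lift}, applied in the filled manifolds, then completes the inductive step. It remains to exclude the other possibilities.

Suppose $Z$ is an annulus that misses $T$. It then joins a girdle to a circle of $A\cap S$, and the pieces outside it are product disks. The piece meeting $T$ is an annulus with no transition arcs. By Lemma \ref{lem:lift}, we have a sufficient pair in $Y_{i+1}$ satisfying $(*)$, a contradiction.

Suppose $Z$ is a disk. The annular piece of $A$ farthest from $T$ has no transition arcs, so its outer boundary contains an arc of $A\cap S$ with both ends in $R_+$ or both in $R_-$. In a product disk or product annulus, such an arc would give a reducing disk. So $S$ is conditioned.

Let $S^*$ be the oriented sum of $S$ with $k$ parallel copies of each of $R_+$ and $R_-$. It has the same curves $c$ as $S$, and is an admissible decomposing surface. Its complement $Y^*$ decomposes along product disks and annuli into $Y_{i+1}$ and a product. So $Y^*(\sigma_n)$ is taut whenever $Y_{i+1}(\sigma_n)$ is. Likewise, the pieces cut from $Q$ by $S^*$ are unions of old pieces and product disks, glued along transition arcs. They all have index $0$, except for the piece $Z^*\supset Z$, which has index $2$. The piece meeting $T$ is unchanged.

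Since $S^*$ misses $T$, there is a locally constant function $w\colon A\setminus S^*\to\mathbb Z$ that vanishes on $Z^*$ and increases by $1$ across $S^*$ in the positive direction. Increasing $k$ by one raises $w$ by one along $a_+$ and lowers it by one along $a_-$. For large $k$, therefore, $Z^*$ misses $a_\pm$. Also, $w$ is monotone along each transition arc of $\ell$. Hence $Z^*$ has at most two transition arcs. Having index $2$, it is an annulus with exactly two. We are now in the previous case with $S^*$ in place of $S$, and again obtain $(*)$. This completes the induction.

\smallskip\noindent\emph{Step 4: the last stage.}
Consider $A\sqcup\D\subset Y_m$. The disks of $\D$ in $H$ are boundary parallel, since $T'$ is incompressible. Cutting along $\D$ therefore changes $H$ only by splitting off balls, and we keep the name $H$.

If $\ell$ crosses the same suture twice, it has slope $\delta$ and cobounds an annulus in $T'$ with a curve in $R(\gamma_m)$. This annulus and its union with $A$, pushed into the interior, give $(*)$. So $\ell$ crosses two different sutures once each, and these are all the sutures on $T'$.

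We now compute $\lambda_n$. View $T'$ in $S^3\supset V_0$, and write $\ell=p\mu'+q\lambda_0$, where $\mu'$ is the slope that is null-homologous outside $V_0$. Two parallel copies of $\ell$ on $T'$ have linking number $\pm pq$. Parallel copies of $A$ carry them to two curves of slope $\lambda$ on $T$, so $pq=0$. But $p\ne0$, since $\lambda$ is non-zero in $H_1(V_0;\mathbb Q)$. Thus $\ell$ meets $\lambda_0$ once.

A twist along $A$ is a homeomorphism of $H$ that takes $\sigma_n$ to $\sigma_{n+1}$, and hence $\lambda_n$ to $\lambda_{n+1}$. It acts on $T'$ as a Dehn twist along $\ell$. So, for suitable orientations and some integer $n_0$,
$$\lambda_n=\delta+(n-n_0)\,\ell .$$
For $n\ne n_0$, Step 1 shows that $Y_0(\sigma_n)$ is taut, so $R$ has minimal genus for $\kappa_n$.

Suppose $d=|n-n_0|\ge2$. Let $S$ be a minimal genus Seifert surface in $V_n$, or a meridian disk if $V_n$ is a solid torus. Write $T'=\mathbb R^2/\mathbb Z^2$, with the sutures horizontal and $\ell=\{x=0\}$. After reversing $x$ if necessary, we may position $\partial S$ as follows. Outside the second suture it consists of the vertical arcs $x=j/d$. Inside that suture it joins $x=j/d$ on $R_+$ to $x=(j+1)/d$ on $R_-$. For either co-orientation of $S$, the manifold $V_n|_S$ has a single suture, parallel to $\partial S$, and so is taut.

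Let $a_-*\tau_0*a_+$ be the vertical arc at $x=0$, and let $\tau_\pm$ be the adjoining transition arcs. They are distinct because $d\ge2$, and they cobound a parallelogram $\Pi$ whose diagonal lies in $\ell$. Co-orient $S$ so that $\Pi$ is on the positive side of $\tau_+$. Every arc of $\partial S\cap R_-$ spans the annulus $R_-$. So this is a double diamond, and its girdle is $\ell$. By Proposition \ref{prop:local} and Lemma \ref{lem:glue}, $(\ell,\D)$ is lapped in $Y_m(\sigma_n)$. Since the pair is sufficient, $\kappa_n$ is persistently foliar.

\smallskip\noindent\emph{Step 5: the smoothing.}
The manifold $H(\lambda)$ lies in $S^1\times S^2$, is bounded by a torus, and has $b_1=1$. So any sphere in it cuts off a submanifold of $S^1\times S^2$ with $b_1=0$, which is a ball. The annulus $A$ caps off to a compressing disk that crosses the sutures twice. Hence $H(\lambda)$ is a taut solid torus, and $Y_0(\lambda)$ is taut.

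In $Y_0(\lambda)$, the annulus $P|_a$ caps off to a product disk. Decomposing along this disk gives the complement in $S^3$ of $R|_a$, which is a Seifert surface for the smoothing. By Theorem \ref{thm:gabai}, the exterior of the smoothing is taut, and in particular irreducible. Thus (II) holds.
\end{proof}

\section{Application to band sums and Murasugi sums}\label{sec:app}

\begin{definition}
A \emph{band sum} is a knot obtained by joining the two components of a split link with a band. The band is \emph{trivial} if some splitting sphere meets it in a single cocore arc. In that case the band sum is a connected sum.
\end{definition}

\begin{cor}\label{cor:band}
A band sum $\kappa$ of two knots along a non-trivial band is persistently foliar. In particular, so is every non-trivial ribbon knot of fusion number one.
\end{cor}

\begin{proof}
Take a small crossing disk that meets the band in a cocore, and let $\beta$ be its boundary. Suppose $\beta$ bounds a disk disjoint from $\kappa$. No meridian of $\kappa$ bounds such a disk, so an innermost circle argument lets us assume that the two disks meet only in $\beta$. Shorten the band to a neighborhood of its cocore, dragging the two components along it. The union of the two disks is then a splitting sphere that meets the band in its cocore, contrary to hypothesis.

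So $\beta$ is not nugatory. The smoothing is the original split link, and therefore Theorem \ref{thm:main}(I) holds. A knot of fusion number one is a band sum of two unknots, and the band is non-trivial if the knot is.
\end{proof}

\begin{cor}\label{cor:genus}
If a generalized crossing change of order at least two lowers the genus of $\kappa$, then $\kappa$ is persistently foliar.
\end{cor}

\begin{proof}
Suppose $g(\kappa_n)<g(\kappa)$ with $|n|\ge2$. Then $\beta$ is not nugatory, and $g(\kappa_n)<g(R)$. So Theorem \ref{thm:main}(II) holds with $n_0=n$, and $\kappa=\kappa_0$ is persistently foliar.
\end{proof}

For plumbings, our last corollary is the application given in \cite{DR}.

\begin{cor}
Suppose a minimal genus Seifert surface for $\kappa$ is a Murasugi sum, along any polygon, of a surface $R_1$ and an unknotted annulus $R_2$ with $m$ full twists, where $|m|\ge2$. Then $\kappa$ is persistently foliar.
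\end{cor}

\begin{proof}
Some spanning arc of $R_2$ misses the summing polygon. A small disk meeting the surface in this arc is a crossing disk, and a twist of order $|m|$ along its boundary untwists $R_2$. The untwisted annulus is compressible, so the resulting Murasugi sum does not have minimal genus \cite{GabM}. Corollary \ref{cor:genus} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMband} K. Baker and K. Motegi, \emph{Tight fibered knots and band sums}, Math. Z. \textbf{286} (2017); arXiv:1509.00121.

\bibitem{BMtwist} K. Baker and K. Motegi, \emph{Twist families of L-space knots, their genera, and Seifert surgeries}, Comm. Anal. Geom. \textbf{27} (2019); arXiv:1506.04455.

\bibitem{Bow} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem{BGW} S. Boyer, C. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

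\bibitem{Cal} D. Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem{DRcomp} C. Delman and R. Roberts, \emph{Persistently foliar composite knots}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1905.04838.

\bibitem{DR} C. Delman and R. Roberts, \emph{Taut foliations from double-diamond replacements}, arXiv:1907.01899.

\bibitem{Gab1} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983).

\bibitem{Gab2} D. Gabai, \emph{Foliations and the topology of 3-manifolds. II}, J. Differential Geom. \textbf{26} (1987).

\bibitem{GabM} D. Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemp. Math. \textbf{20} (1983).

\bibitem{Good} S. Goodman, \emph{Closed leaves in foliations of codimension one}, Comment. Math. Helv. \textbf{50} (1975).

\bibitem{Juh} A. Juh\'asz, \emph{A survey of Heegaard Floer homology}, in New Ideas in Low Dimensional Topology, World Scientific, 2015.

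\bibitem{KR1} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017).

\bibitem{KR2} W. Kazez and R. Roberts, \emph{Taut foliations}, Comm. Anal. Geom. \textbf{27} (2019).

\bibitem{Lac} M. Lackenby, \emph{Surfaces, surgery and unknotting operations}, Math. Ann. \textbf{308} (1997).

\bibitem{Li} T. Li, \emph{Laminar branched surfaces in 3-manifolds}, Geom. Topol. \textbf{6} (2002).

\bibitem{LR} T. Li and R. Roberts, \emph{Taut foliations in knot complements}, Pacific J. Math. \textbf{269} (2014).

\bibitem{Lyu} Q. Lyu, \emph{$(1,1)$ non-L-space knots are persistently foliar}, arXiv:2510.11533.

\bibitem{MZ} T. Massoni and J. Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem{Nie} Z. Nie, \emph{Positive braid closures and taut foliations}, arXiv:2602.17863.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

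\bibitem{Rob} R. Roberts, \emph{Taut foliations in punctured surface bundles, II}, Proc. London Math. Soc. \textbf{83} (2001).

\bibitem{San} D. Santoro, \emph{Taut foliations from knot diagrams}, arXiv:2402.01225.

\bibitem{SZ} D. Santoro and H. Zhou, \emph{On L-space surgeries on two-bridge links}, arXiv:2606.27145.

\bibitem{Sch} M. Scharlemann, \emph{Sutured manifolds and generalized Thurston norms}, J. Differential Geom. \textbf{29} (1989).

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. \textbf{64} (1989).

\bibitem{Tay1} S. Taylor, \emph{Band-taut sutured manifolds}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem{Tay2} S. Taylor, \emph{Comparing 2-handle additions to a genus 2 boundary component}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{Wang} J. Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. \textbf{26} (2022); arXiv:2006.01070.

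\end{thebibliography}

\end{document}
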